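# Hypergraphs have $O(n^k)$ minimum $k$-cut-sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For fixed $k\ge3$, we prove that a weighted hypergraph with $n$ vertices and arbitrary rank has $O(n^k)$ minimum $k$-cut-sets. This is tight, improves the bound $O(n^{2k-2})$, and answers a question of Beideman, Chandrasekaran and Wang. We also give a randomized algorithm that lists all minimum $k$-cut-sets in time $O(mn^k\log^2 n)$, where $m$ is the number of hyperedges. The previous bound, even for finding one, was $\tilde O(mn^{2k-2})$. The proof builds on Harris and Srinivasan's idea of tracking a small family of cuts through random contraction.

## 1. Introduction

Let $H=(V,E,w)$ be a hypergraph with $n$ vertices, $m$ edges of arbitrary sizes, and positive weights. A *$k$-cut-set* is a set of edges whose removal leaves at least $k$ components. Let $\lambda_k(H)$ be the least weight of a $k$-cut-set, with $\lambda_k(H)=\infty$ if $n<k$. One counts cut-sets rather than vertex partitions, since a single spanning edge already gives exponentially many optimal partitions. Throughout, $k\ge3$ is fixed and implied constants may depend on $k$.

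**Previous results.** For graphs, Karger and Stein [KS] proved that there are $O(n^{2k-2})$ minimum $k$-cut-sets. After progress in [GLL], Gupta, Harris, Lee and Li [GHLL] obtained $O(n^k)$, which the cycle shows is tight. Recent work on graphs gives sharp counts of near-minimum $k$-cuts [CX] and finds one minimum $k$-cut in time $\tilde O(n^{k-1})$ for polynomially bounded weights [V].

For hypergraphs the exponent has remained $2k-2$.

- Chandrasekaran, Xu and Yu [CXY] gave the first polynomial-time algorithm and the counting bound $O(n^{2k-2})$.
- Fox, Panigrahi and Zhang [FPZ] improved the randomized running time to $\tilde O(mn^{2k-2})$. Slower deterministic algorithms appear in [CC, BCW].
- For unweighted hypergraphs, Bao, Wang and Zhao [BWZ] obtained time $\tilde O(mn^k+n^{4k-3})$ under a conjecture.

Beideman, Chandrasekaran and Wang [BCW, Section 6] asked whether the number of minimum $k$-cut-sets in a hypergraph is $O(n^k)$. We prove that it is.

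**Theorem 1.** There is a constant $C_k$ such that every hypergraph $H$ with $n\ge k$ vertices has the following properties.

(a) $H$ has at most $C_k\binom nk$ minimum $k$-cut-sets.

(b) If each edge $e$ fails independently with probability $p^{w_e}$, where $0<p<1$, then
$$p^{\lambda_k(H)}\le \Pr[\text{at least $k$ components remain}]\le C_k\binom nk\,p^{\lambda_k(H)} .$$

The cycle shows that both upper bounds are tight up to $C_k$. The constant is computable, and we do not optimize it. The analogue of (b) for $k=2$ is due to Cen, Li and Panigrahi [CLP].

**Theorem 2.** A randomized algorithm lists all minimum $k$-cut-sets with probability at least $4/5$ in time $O(mn^k\log^2n)$.

Here arithmetic and drawing a uniform random number have unit cost. Repetition amplifies the success probability.

**Method.** The usual analysis of random contraction applies a worst-case degree bound at every step. Harris and Srinivasan [HS] observed that such a bound cannot stay tight if the supervertices responsible belong to a small family of cuts, because the process destroys that family quickly. They therefore track the family alongside the number of vertices. The proof in [GHLL] applies this idea to the cuts of weight below $2\lambda_k/k$.

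That family does not work for hypergraphs. Adding one very heavy spanning edge makes it empty, while the problem is essentially unchanged. We use instead the *rigid* sets, which are expensive to split relative to their own boundary. Section 3 shows that every hypergraph has nearly linearly many rigid sets. Section 4 shows that contraction has the right drift when few supervertices are rigid with respect to the small edges. Which edges are small changes over time, so Section 5 tracks a separate family at each scale. Section 6 gives the algorithm.

Beyond standard probability, the only outside result we use is the Sauer–Shelah lemma: a set family that shatters no five points has at most $(t+1)^4$ traces on any $t$ points.

## 2. The contraction process

For a vertex set $S$, let $\partial S$ be the set of edges meeting both $S$ and its complement, and let $d(S)=w(\partial S)$. The hypergraph $H[S]$ has vertex set $S$ and the edges contained in $S$.

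A *state* is a partition $\pi$ of $V$ into *blocks*. Write $N$ for the number of blocks, $r_e$ for the number of blocks that $e$ meets, and $E(\pi)=\{e:r_e\ge2\}$. Merging the blocks met by $e$ gives the state $\pi/e$, which has $N_e=N-r_e+1$ blocks. Contracting every block to a vertex gives a hypergraph $H/\pi$ with $\lambda_k(H/\pi)\ge\lambda_k(H)$.

Give each edge an independent exponential clock of rate $w_e$. Let $\Pi_t$ be the partition into components formed by the edges that have rung by time $t$, and let $N_t$ be its number of blocks. This Markov chain moves from $\pi$ to $\pi/e$ at rate $w_e$.

**Theorem 3.** There is a constant $C_k$ such that, for every $H$ with $n\ge k$, every $0\le\lambda\le\lambda_k(H)$ and every bounded stopping time $\tau$,
$$\mathbb E[M_\tau]\le C_k\binom nk,\qquad\text{where } M_t=e^{\lambda t}\binom{N_t}{k}.$$

*Proof of Theorem 1 from Theorem 3.* Take $\lambda=\lambda_k(H)$ and $\tau=\ln(1/p)$, and regard the edges that have not rung as failed. The upper bound in (b) follows from $\Pr[N_\tau\ge k]\le\mathbb E\binom{N_\tau}k$. The lower bound is the probability that one fixed minimum $k$-cut-set fails.

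For each minimum $k$-cut-set $F$, the set of failed edges equals $F$ with probability $p^\lambda\prod_{e\notin F}(1-p^{w_e})$. These events are disjoint. Dividing (b) by $p^\lambda$ and letting $p\to0$ gives (a). ∎

We use the following standard criterion. Let $f\ge0$ be a function of the sequence of edges contracted so far, and let $f^e$ be its value after also contracting $e$. Then $e^{\lambda t}f$ is a supermartingale for as long as
$$\sum_{e\in E(\pi)}w_e\,(f-f^e)\ \ge\ \lambda f \tag{1}$$
holds at the current state $\pi$. This is Dynkin's formula for a finite Markov chain.

## 3. There are few rigid sets

In this section $G$ is any weighted hypergraph.

**Definition.** A nonempty vertex set $S$ is *$\varepsilon$-rigid* in $G$ if
$$\lambda_2(G[S])>\varepsilon\, d(S)\qquad\text{and}\qquad\lambda_{k-1}(G[S])>\left(\tfrac k2-1+\varepsilon\right)d(S).$$

**Proposition 4.** Let $0<\varepsilon\le1/2$ and $s\ge2$. A hypergraph on $n$ vertices has at most $n\log s\cdot\exp(O(\log^2(1/\varepsilon)))$ sets that are $\varepsilon$-rigid and have size at most $s$.

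A set $X$ *splits* $A$ if $\emptyset\ne X\cap A\ne A$. A nonempty set $A$ is *$b$-connected* if $\lambda_2(G[A])\ge b$. Equivalently, whenever $X$ splits $A$, the edges of $\partial X$ contained in $A$ weigh at least $b$.

Singletons are $b$-connected, and so is the union of two intersecting $b$-connected sets. Hence the maximal $b$-connected sets, called *$b$-components*, partition the vertices. These partitions become finer as $b$ grows.

### 3.1 Sets with boundary less than twice their connectivity

**Lemma 5.** Let $0<\eta\le1$ and let $V(G)$ be $1$-connected. Let $\mathcal C$ be an antichain of $1$-connected sets, each with $d(A)\le2-\eta$. Suppose that some vertex lies in every member of $\mathcal C$ and some vertex lies in none. Then $|\mathcal C|\le\exp(O(\log^2(2/\eta)))$.

*Proof.* For any $\eta>0$, let $\omega(\eta)$ be the supremum of $|\mathcal C|$ under these hypotheses. Every member has $d(A)\ge1$, so $\omega(\eta)=0$ for $\eta>1$. It suffices to prove, for $\eta\le1$, that
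$$\omega(\eta)\le1+O(\eta^{-6})\,\omega(2\eta).\tag{2}$$
We may assume $|\mathcal C|\ge2$.

*Step 1: $\mathcal C$ shatters no five points.* Otherwise there are members $A_1,\dots,A_5$, each containing a vertex that is in none of the other four. The *multiplicity* of a vertex is the number of these five sets containing it. Let $X_j$ be the set of vertices of multiplicity at least $j$.

For $2\le j\le5$, the set $X_j$ splits every $A_i$. An edge of $\partial X_j$ has a vertex outside $X_j$, so it is contained in at most $j-1$ of the $A_i$. Thus $d(X_j)\ge5/(j-1)$.

Suppose the multiplicities on an edge have maximum $\mu^+$ and minimum $\mu^-$. The edge lies in at most $\mu^+-\mu^-$ of the sets $\partial X_j$, and in at least $\mu^+-\mu^-$ of the sets $\partial A_i$. Therefore
$$\frac{125}{12}\le\sum_{j=2}^5d(X_j)\le\sum_{i=1}^5d(A_i)\le10,$$
a contradiction.

*Step 2: for fixed $A_0\in\mathcal C$, the union $A_0\cup A$ takes $O(\eta^{-5})$ values.* Take $q\ge2$ members of $\mathcal C\setminus\{A_0\}$ whose unions with $A_0$ are distinct. Any two of them can be named $A,A'$ so that $A'\not\subseteq A_0\cup A$. Then $A_0\cup A$ splits $A'$, so the edges of $\partial(A_0\cup A)$ contained in $A'$ weigh at least $1$.

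Those of these edges that meet $A$ lie in $\partial A$ and are not contained in $A_0$. Since $A$ splits $A_0$, they weigh at most $d(A)-1\le1-\eta$. The remaining edges weigh at least $\eta$, lie in $\partial A_0$, and are contained in $A'\setminus A$.

Choose an edge of $\partial A_0$ with probability proportional to its weight, and take any vertex of it. This vertex distinguishes $A$ from $A'$ with probability at least $\eta/2$. By a union bound, some $t=\lceil4\eta^{-1}\ln q\rceil$ vertices distinguish all $q$ members. Step 1 and the Sauer–Shelah lemma give $q\le(t+1)^4$, so $q=O(\eta^{-5})$.

*Step 3: doubling $\eta$.* By Step 2, there are a set $Y$ and a nonempty family $\mathcal C'\subseteq\mathcal C\setminus\{A_0\}$ such that $A_0\cup A=Y$ for all $A\in\mathcal C'$ and
$$|\mathcal C|-1\le O(\eta^{-5})\,|\mathcal C'|.$$
The set $Y$ is $1$-connected. It is not all of $V(G)$, so $d(Y)\ge1$.

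Each $A\in\mathcal C'\cup\{A_0\}$ splits $Y$. Hence the edges of $\partial Y$ meeting $A$ weigh at most $d(A)-1\le1-\eta$. So the edges of $\partial Y$ missing $A$ weigh at least $\eta\, d(Y)$. We use this twice.

First, the edges of $\partial Y$ that miss $A_0$ meet every $A\in\mathcal C'$, because $Y\setminus A_0\subseteq A$. These edges are absent from $G[Y]$. So each $A\in\mathcal C'$ has boundary weight at most $2-2\eta$ in $G[Y]$.

Second, by averaging, some edge of $\partial Y$ misses at least $\eta|\mathcal C'|$ members of $\mathcal C'$. These members all omit a common vertex of $Y$. They satisfy the hypotheses in $G[Y]$ with parameter $2\eta$. Thus $\eta|\mathcal C'|\le\omega(2\eta)$, which proves (2). ∎

The next double count is Lomonosov's argument for cross-free families.

**Corollary 6.** Let $b>0$, $0<\eta\le1$ and $s\ge2$. Any hypergraph on $n$ vertices has at most $n\log s\cdot\exp(O(\log^2(2/\eta)))$ sets $A$ that are $b$-connected and satisfy $|A|\le s$ and $d(A)\le(2-\eta)b$.

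*Proof.* Scale so that $b=1$. Each such set lies in a $1$-component $Z$, and passing to $G[Z]$ does not increase its boundary. Put $\nu=|Z|$ and fix $i<\nu$.

Sets of size $i$ form an antichain. By Lemma 5, for each ordered pair $u,v\in Z$, at most $\omega(\eta)$ of our sets of size $i$ contain $u$ and omit $v$. Each set is counted by $i(\nu-i)$ pairs. So their number is at most
$$\frac{\omega(\eta)\nu^2}{i(\nu-i)}=\omega(\eta)\,\nu\left(\frac1i+\frac1{\nu-i}\right).$$
Sum over $i\le\min(s,\nu-1)$, add one for $Z$ itself, and sum over $Z$. ∎

### 3.2 Proof of Proposition 4

The sets that are $x$-components for some $x>0$ form a laminar family, so there are at most $2n$ of them. They include every rigid set with $d(S)=0$. It remains to count the other rigid sets $S$ of size at most $s$.

Put $\eta=\varepsilon/(2k)$. The *scale* of $S$ is the integer power $b$ of $1+\eta$ with
$$(1+\eta)\,d(S)/2\le b<(1+\eta)^2\,d(S)/2.$$
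It satisfies
$$b\le d(S)\le(2-\eta)b,\qquad (k-2)b\le\left(\tfrac k2-1+\varepsilon\right)d(S).\tag{3}$$

*Structure of $S$.* By rigidity and (3), $S$ is $\varepsilon b$-connected, so it lies in an $\varepsilon b$-component $Z$. Since $d(S)<2b$, it is a union of $2b$-components. It is not a single one, so $Z$ consists of $\nu_Z\ge2$ of them.

Starting from $\{S\}$, repeatedly split in two any part that is not $b$-connected, each time cutting internal weight less than $b$. Reaching $k-1$ parts would contradict rigidity, by (3). So $S$ is a union of at most $k-2$ disjoint $b$-connected *pieces*. (This greedy splitting is also used in [CX].)

*Gluing the pieces at random.* Fix $b$ and $Z$. In each of $k$ independent rounds, mark each edge $e$ of $G[Z]$ independently with probability $1-e^{-w_e/(kb)}$. Afterwards, add $b$ to the weight of every marked edge and contract the original $2b$-components. This gives a random hypergraph $G'$ on $\nu_Z$ vertices.

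Consider one of our sets $S\subseteq Z$ of scale $b$. With probability at least $e^{-2}$, no edge of $\partial S$ is marked.

Independently, $S$ becomes $b$-connected with probability at least $(\varepsilon/2k)^k$. To see this, maintain a union $Q$ of pieces that is $b$-connected in the new weights, starting with one piece. If $Q\ne S$, the edges of $\partial Q$ inside $S$ have original weight at least $\varepsilon b$. The next round marks one of them with probability at least $1-e^{-\varepsilon/k}\ge\varepsilon/2k$. A marked edge is itself a $b$-connected set, so we may add to $Q$ all the pieces it meets.

When both events occur, the image of $S$ is among the sets counted by Corollary 6 in $G'$. Distinct sets have distinct images. Taking expectations, the number of our sets of scale $b$ in $Z$ is at most
$$\nu_Z\log s\cdot\exp(O(\log^2(1/\varepsilon))).$$

*Summing over scales.* Let $c(x)$ be the number of $x$-components of $G$. For fixed $b$,
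$$\sum_{Z:\,\nu_Z\ge2}\nu_Z\le2\sum_Z(\nu_Z-1)=2\bigl(c(2b)-c(\varepsilon b)\bigr).$$
The function $c$ is nondecreasing and at most $n$. By telescoping, the sum of the right side over all powers $b$ of $1+\eta$ is at most $2n\lceil\log_{1+\eta}(2/\varepsilon)\rceil$. The proposition follows. ∎

## 4. The drift at one state

Return to $H$ and $\lambda\le\lambda_k(H)$. Fix a state $\pi$ with $N\ge k$. Sums over edges in this section range over $E(\pi)$. Define
$$R_e=\frac{\binom{N_e}k}{\binom Nk},\qquad U_e=\frac{\binom{N-r_e}{k-1}}{\binom N{k-1}}.$$
Contracting $e$ multiplies $\binom Nk$ by $R_e$, and $U_e$ is the probability that $e$ misses a uniformly random set of $k-1$ blocks. We have
$$R_e=\frac{N_e}{N-k+1}\,U_e,\qquad R_e\le\left(\frac{N_e}N\right)^k,\qquad 1-U_e\le\frac{kr_e}N.\tag{4}$$
In particular $R_e\le U_e$ when $r_e\ge k$.

Deleting the boundaries of $k-1$ random blocks gives a $k$-cut-set, which we call the *uniform cut*. Its expected weight gives the inequality that underlies [CXY, FPZ]:
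$$\lambda\le\sum_ew_e(1-U_e).\tag{5}$$

We improve this by also cutting inside blocks. Given $\varepsilon$, call $e\in E(\pi)$ *short* if $r_e\le\varepsilon N$, and *long* otherwise. For a block $S$, let $d^*(S)$ be the weight of the short edges in $\partial S$. Call $S$ *good* if
$$\text{(i) }\ \lambda_2(H[S])\le\varepsilon\, d^*(S)\qquad\text{or}\qquad\text{(ii) }\ \lambda_{k-1}(H[S])\le\left(\tfrac k2-1+\varepsilon\right)d^*(S).$$

**Lemma 7.** Suppose that either

(a) $\varepsilon=1$; or

(b) $0<\varepsilon\le1/(100k)$, $\varepsilon^2N\ge2k$, and at most $\varepsilon^2N$ blocks are not good.

Then $\lambda\le\sum_ew_e(1-a_e)$, where
$$a_e=\begin{cases}R_e-4k^2\varepsilon/N&\text{if } r_e<k,\\ \max(R_e,\varepsilon U_e)&\text{if } r_e\ge k.\end{cases}$$

*Proof.* In case (a), (4) gives $a_e\le U_e$, so (5) suffices.

Assume (b) and put $h=\lfloor k/2\rfloor$. Let $P_1$ be the set of blocks satisfying (i), and let $P_2$ be the set of other good blocks. If $|P_1|<h$, replace $P_1$ by the empty set. Write $g_j=|P_j|$ and $g=g_1+g_2$. Then
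$$g\ge N-\varepsilon^2N-h\ge(1-2\varepsilon^2)N.$$

Define a random *splitting cut* as follows.

- With probability $g_1/g$, choose $h$ distinct blocks of $P_1$ uniformly. Delete their boundaries and split each in two using (i).
- With probability $g_2/g$, choose one block of $P_2$ uniformly. Delete its boundary and split it into $k-1$ parts using (ii).

Both outcomes are $k$-cut-sets, since $2h+1\ge k$ and the unchosen blocks supply a further part.

A block of $P_1$ is chosen with probability $h/g$, and a block of $P_2$ with probability $1/g$. So the short edges and the internal splits together have expected cost at most
$$\frac{k(1+\varepsilon)}{2g}\sum_Sd^*(S)\le\frac{k(1+2\varepsilon)}{2N}\sum_{e\text{ short}}w_er_e.\tag{6}$$

Suppose a long edge $e$ misses $y_j$ blocks of $P_j$, and put $z=N_e/N$. Then
$$y_1+y_2-h\ge N_e-1-(N-g)-h\ge N_e-2\varepsilon^2N.$$
Write $x_+=\max(x,0)$. By convexity, the splitting cut spares $e$ with probability at least
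$$\frac{g_1}g\left(\frac{(y_1-h)_+}{g_1}\right)^h+\frac{g_2}g\left(\frac{y_2}{g_2}\right)^h\ge(z-2\varepsilon^2)_+^h,\tag{7}$$
where a term with $g_j=0$ is omitted.

Now use the splitting cut with probability $1-\varepsilon$ and the uniform cut with probability $\varepsilon$. The expected cost is at least $\lambda$. We check that, in the resulting upper bound on this cost, the coefficient of each $w_e$ is at most $1-a_e$.

*Short edges.* By (4) and (6), the coefficient is at most $(1+4\varepsilon)kr_e/(2N)$. If $r_e=2$, this equals $1-R_e+4k\varepsilon/N$, which suffices because $2<k$.

If $r_e\ge3$, put $x=(r_e-1)/N$, so that $kx\le1/100$. Since $r_e/2\le\frac34(r_e-1)$, the coefficient is at most $0.8kx$. This is at most $1-\varepsilon$. It is also at most $1-(1-x)^k\le1-R_e$.

*Long edges.* Here $r_e\ge k$. By (7), the edge is spared with probability at least
$$(1-\varepsilon)(z-2\varepsilon^2)_+^h+\varepsilon U_e.$$
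This is at least $\varepsilon U_e$, and we must show that it is at least $R_e$.

If $z\le\varepsilon/2$, then (4) gives $R_e\le2zU_e\le\varepsilon U_e$. Otherwise $\varepsilon/2<z\le1-\varepsilon/2$, so $z(1-z)\ge\varepsilon/4\ge2\varepsilon^2$. Hence
$$(z-2\varepsilon^2)^h\ge z^{2h}\ge z^k\ge R_e.$$
Since also $U_e\ge R_e$, the claim follows. ∎

## 5. Proof of Theorem 3

We run the process while Lemma 7 applies with summable errors. If too many rigid blocks survive, or the number of blocks drops too abruptly, we restart using induction on $n$. The main point is that restarts carry at most half of the initial potential.

### 5.1 Constants

By Proposition 4, for $\ell\ge2$ there is $\Gamma_\ell=\exp(O(\log^2\ell))$ with the following property. Every hypergraph on $\nu$ vertices has at most $\Gamma_\ell\nu$ sets that are $\ell^{-2}$-rigid and have size at most $4^\ell$.

Choose an integer $L$ so that $\sum_{\ell\ge L}2^{-\ell/4}\le1/8$ and, for all $\ell\ge L$ and $\varepsilon=\ell^{-2}$,
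$$\varepsilon\le\frac1{100k},\qquad\varepsilon^216^\ell\ge2k,\qquad4^{-\ell}\le\varepsilon,\qquad2^{1-\ell}\le\frac{\varepsilon^2}2,\tag{8}$$
$$2k^k\,(2k\ell^4\Gamma_\ell)^{k-1}\le2^{\ell/4}.\tag{9}$$
Put $K=\exp(16k^2(5L+10))$. Then choose $n_0$ so that all $N\ge n_0$ satisfy
$$N\ge16k^2,\qquad N-k>N^{9/10},\qquad8KN^{-1/10}\le(\log_2N)^{-2},\tag{10}$$
and so that
$$K\sum_{i:\,2^{i+1}>n_0}2^{-\lfloor i/4\rfloor/4}\le\frac18.\tag{11}$$
These constants depend only on $k$. We prove the theorem with $C_k=2Kk^{n_0}$, by induction on $n$.

*Base case.* Let $f=k^N\binom Nk$. When $N\ge k$, (4) gives $f^e/f\le R_e/k\le U_e$, so (5) implies (1). When $N<k$, (1) is trivial. Therefore
$$\mathbb E[M_\tau]\le k^{n_0}\binom nk\qquad\text{if } n<n_0.\tag{12}$$
From now on assume $n\ge n_0$.

### 5.2 Levels and tracked families

A state is at *level* $i$ if $2^i\le N<2^{i+1}$. Let $I=\lfloor\log_2n\rfloor$, and for $0\le i\le I$ put
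$$\ell_i=\min\bigl(I-i,\lfloor i/4\rfloor\bigr).$$
Level $i$ is *active* if $\ell_i\ge L$. Put $\varepsilon_i=\ell_i^{-2}$ for active levels and $\varepsilon_i=1$ for the others. Each value of $\ell_i$ occurs at most five times, so $\sum_i\varepsilon_i\le5L+10$.

For an active level $i$, let $\rho_i$ be the first time the level is at most $i+\ell_i$. Let $G_i$ be obtained from $H/\Pi_{\rho_i}$ by keeping only the edges of size between $2$ and $4^{\ell_i}$. Let $\mathcal B_i$ be the family of $\varepsilon_i$-rigid sets of $G_i$ of size at most $4^{\ell_i}$, viewed as subsets of $V$. This family is determined at time $\rho_i$, and
$$|\mathcal B_i|\le\Gamma_{\ell_i}N_{\rho_i}.\tag{13}$$

A state at an active level $i$ raises an *alarm* if more than $\varepsilon_i^2N/2$ of its blocks belong to $\mathcal B_i$.

**Claim.** At a state of level $i$ with no alarm, Lemma 7 applies with $\varepsilon=\varepsilon_i$.

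*Proof.* Inactive levels fall under case (a). Let $i$ be active and write $\ell=\ell_i$. Then $N\ge2^i\ge16^\ell$, so (8) gives the numerical conditions of case (b), and also $4^\ell\le\varepsilon N$.

The number of blocks containing more than $4^\ell$ vertices of $G_i$ is at most
$$2^{i+\ell+1}/4^\ell\le2^{1-\ell}N\le\varepsilon^2N/2.$$
At most $\varepsilon^2N/2$ blocks belong to $\mathcal B_i$. Any other block $S$ contains at most $4^\ell$ vertices of $G_i$ and is not rigid in $G_i$. We show that it is good.

Every edge of $H[S]$ that meets at least two vertices of $G_i$ was kept in $G_i$. Hence $\lambda_j(H[S])\le\lambda_j(G_i[S])$ for all $j$. Every boundary edge of $S$ in $G_i$ meets at most $4^\ell\le\varepsilon N$ current blocks, so $d_{G_i}(S)\le d^*(S)$. The failure of rigidity therefore gives (i) or (ii). ∎

Call a transition a *leap* if $N_e\le N^{9/10}$. Let $\sigma$ be the first time that a leap occurs, an alarm is raised, or $N<n_0$. The initial level is inactive, so $N_\sigma<n$ whenever $\sigma<\infty$.

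### 5.3 The potential before $\sigma$

Define
$$\psi(N)=\exp\left(-16k^2\sum_{j=N+1}^n\frac{\varepsilon_{\lfloor\log_2j\rfloor}}j\right).$$
The sum of $1/j$ over one level is at most $1$. So $\psi$ is increasing, $\psi(n)=1$, and $\psi\ge1/K$.

Let $f=\binom Nk\psi(N)$, multiplied by $4K$ once a leap has occurred. Consider a state before $\sigma$, at level $i$, and put $\varepsilon=\varepsilon_i$. We check that $f^e/f\le a_e$ for each $e\in E(\pi)$.

- If $r_e<k$, then by (10) the transition is not a leap, and $R_e\ge1-k^2/N\ge1/2$. Hence
$$f^e/f\le R_e\exp(-16k^2\varepsilon/N)\le R_e(1-8k^2\varepsilon/N)\le R_e-4k^2\varepsilon/N.$$
- If $r_e\ge k$ and the transition is not a leap, then $f^e/f\le R_e$.
- If the transition is a leap, then (4), (10) and $\varepsilon\ge(\log_2N)^{-2}$ give
$$f^e/f\le4KR_e\le8KN^{-1/10}U_e\le\varepsilon U_e.$$

By the Claim and Lemma 7, condition (1) holds until $\sigma$. So every bounded stopping time $\theta\le\sigma$ satisfies
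$$\mathbb E[M_\theta]\le K\binom nk,\qquad\mathbb E[M_\theta;\ \text{a leap occurs by time }\theta]\le\frac14\binom nk.\tag{14}$$

### 5.4 Alarms carry little potential

Fix the bounded stopping time $\tau$ and put $\theta=\tau\wedge\sigma$. For an active level $i$, let $\mathcal E_i$ be the event that $\sigma\le\tau$, no leap occurs by time $\sigma$, $N_\sigma\ge n_0$, and $\Pi_\sigma$ raises an alarm at level $i$. Write $\ell=\ell_i$ and $\rho=\rho_i$.

First, $\mathcal E_i$ is contained in the event
$$\mathcal G=\{\rho\le\theta\ \text{ and }\ N_\rho\ge2^{i+\ell/2}\},$$
which is determined at time $\rho$. Indeed, if $\ell=I-i$, then $\rho=0$ and $N_\rho\ge2^{i+\ell}$. Otherwise $\ell=\lfloor i/4\rfloor<I-i$, and the state just before $\rho$ has at least $2^{i+\ell+1}\ge2^{5i/4}$ blocks. Since there is no leap, $N_\rho>2^{9i/8}\ge2^{i+\ell/2}$.

For $t\ge\rho$, let $T_t$ count the $(k-1)$-element subfamilies of $\mathcal B_i$ whose members are pairwise disjoint, do not cover $V$, and are each a union of blocks of $\Pi_t$.

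For any such subfamily, the union of the members' boundaries in $H$ is a $k$-cut-set contained in $E(\Pi_t)$. It weighs at least $\lambda$, and contracting any of its edges removes the subfamily from the count. No subfamily ever joins the count. So $T$ satisfies (1), and $e^{\lambda t}T_t$ is a supermartingale from time $\rho$ on.

On $\mathcal E_i$, more than $N_\theta/(2\ell^4)\ge k$ blocks of $\Pi_\theta$ belong to $\mathcal B_i$. Hence $T_\theta\ge(N_\theta/(2k\ell^4))^{k-1}$, and so
$$\binom{N_\theta}k\le2^{i+1}(2k\ell^4)^{k-1}\,T_\theta.$$
By optional stopping and (13),
$$\mathbb E[M_\theta;\mathcal E_i]\le2^{i+1}(2k\ell^4\Gamma_\ell)^{k-1}\,\mathbb E\bigl[e^{\lambda\rho}N_\rho^{k-1};\mathcal G\bigr].$$
On $\mathcal G$ we have $2^iN_\rho^{k-1}\le2^{-\ell/2}N_\rho^k\le2^{-\ell/2}k^k\binom{N_\rho}k$. So (9) gives
$$\mathbb E[M_\theta;\mathcal E_i]\le2^{-\ell_i/4}\,\mathbb E[M_{\rho_i\wedge\theta}].\tag{15}$$

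Now sum (15) over the active levels.

- Levels with $\ell_i=I-i$ have $\rho_i=0$ and distinct values $\ell_i\ge L$. They contribute at most $\frac18\binom nk$.
- For the other levels, (14) bounds the last expectation in (15) by $K\binom nk$. Also $\mathcal E_i$ is empty unless $2^{i+1}>n_0$. By (11), they contribute at most $\frac18\binom nk$.

Adding the bound for leaps in (14), we obtain
$$\mathbb E[M_\theta;\mathcal R]\le\frac12\binom nk,\qquad\text{where }\mathcal R=\{\sigma\le\tau,\ N_\sigma\ge n_0\}.\tag{16}$$

### 5.5 Closing the induction

On $\{\sigma\le\tau\}$, condition on the history up to $\sigma$. By the strong Markov property, what follows is the contraction process of $H/\Pi_\sigma$. This hypergraph has fewer than $n$ vertices and satisfies $\lambda_k(H/\Pi_\sigma)\ge\lambda$.

On $\mathcal R$, the induction hypothesis bounds the conditional expectation of $M_\tau$ by $C_kM_\sigma$. If $N_\sigma<n_0$, then (12) bounds it by $k^{n_0}M_\sigma$, both sides being zero when $N_\sigma<k$. On $\{\tau<\sigma\}$ we have $M_\tau=M_\theta$. So (14) and (16) give
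$$\mathbb E[M_\tau]\le k^{n_0}\,\mathbb E[M_\theta]+C_k\,\mathbb E[M_\theta;\mathcal R]\le\left(Kk^{n_0}+\frac{C_k}2\right)\binom nk=C_k\binom nk.$$
This proves Theorem 3, and with it Theorem 1. ∎

## 6. The algorithm

We adapt the branching contraction algorithm of [FPZ] and its survival analysis. We reduce the branching rate to exactly what $\lambda=\lambda_k(H)$ requires, so that Theorem 3 bounds the work. A best-first search avoids the need to know $\lambda$. The algorithm never computes rigid sets.

First keep at most $k$ vertices from each class of vertices with identical incident edges. This takes $O(mn)$ time. It preserves the $k$-cut-sets, because after any deletion of edges a class either lies in one component or consists of isolated vertices. Now $n\le k2^m$, so $\log n=O(m)$.

### 6.1 Description

The algorithm grows a forest whose nodes are labelled by states with $N\ge k$. At each node, $E(\pi)$ is a $k$-cut-set.

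Call $e\in E(\pi)$ *admissible* if $N_e\ge k$. Let $W=w(E(\pi))$, let $J$ be the weight of the inadmissible edges of $E(\pi)$, and put
$$D=\sum_{e\text{ admissible}}w_e(1-U_e).$$
By (5), $\lambda\le J+D$. If some edge $e$ is admissible, then $D>0$. In that case also $W>\lambda$, since $E(\pi/e)$ is a $k$-cut-set lighter than $E(\pi)$.

Maintain a priority queue of *draws*. When a node with an admissible edge is created, insert a draw for it with key $J$. To execute a draw at a node $\pi$:

1. Choose an admissible edge $e$ with probability proportional to $w_e$, and create a child labelled $\pi/e$.
2. Choose $\xi$ uniformly from $[0,1]$, and insert another draw for $\pi$ with key $J+\xi D/(1-U_e)$.

Put
$$\kappa=\bigl\lceil(1+2k\ln n)\ln(10C_kn^k)\bigr\rceil,\qquad B=C_k\binom nk\sum_{j\ge k}\frac{j}{\binom jk}.$$
The series converges because $k\ge3$, so $B=O(n^k)$.

Start with $\kappa$ roots, each labelled by the partition into singletons. Repeatedly remove and execute a draw of least key. Stop when the queue is empty or the sum of $N$ over all created nodes exceeds $10\kappa B$. Output the distinct sets $E(\pi)$ of least weight among the created nodes.

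### 6.2 Proof of Theorem 2

Define the *core* to be the forest obtained, with no budget, by executing only draws of key at most $\lambda$. It consists of $\kappa$ independent trees. The algorithm executes no other draw until the core is complete.

At a node with $J>\lambda$, the core has no children. At a node with $J\le\lambda$, a draw that chooses $e$ is followed by another core draw with probability
$$c_e=\frac{\lambda-J}D\,(1-U_e)\le1-U_e,\qquad\text{and}\qquad\sum_{e\text{ admissible}}w_ec_e=\lambda-J.\tag{17}$$

**Size of the core.** By (17), each core draw is the last at its node with probability $(W-\lambda)/(W-J)$. Each draw chooses $e$ with probability $w_e/(W-J)$. So at every node, the expected number of core children obtained by contracting $e$ is at most
$$\frac{w_e}{W-\lambda}=\int_0^\infty e^{\lambda t}\,w_e\,e^{-Wt}\,dt.$$
The integral is the probability that the contraction process next contracts $e$, weighted by $e^{\lambda t}$ for the waiting time $t$.

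Multiply these quantities along sequences of contractions and sum over the sequences. The expected number of nodes with exactly $j$ blocks in one core tree is then at most $\mathbb E[e^{\lambda\tau_j};\tau_j<\infty]$, where $\tau_j$ is the first time that $N_t=j$. Applying Theorem 3 to $\tau_j\wedge t$ and letting $t\to\infty$ bounds this by $C_k\binom nk/\binom jk$.

So the expected sum of $N$ over one core tree is at most $B$. By Markov's inequality, the algorithm completes the core with probability at least $9/10$.

**The core contains every optimum.** Fix a minimum $k$-cut-set $F$. Call a state *consistent* if it refines the partition into components of $H-F$.

Every edge of $F$ meets at least two of these components, by minimality. So at a consistent state, $F\subseteq E(\pi)$. Every edge of $E(\pi)\setminus F$ is admissible and leads to a consistent state. In particular $J\le\lambda$.

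For a consistent state $\pi$, let $q$ be the probability that a core tree started at $\pi$ reaches a state with crossing set exactly $F$, by contracting only edges outside $F$. We show by induction on $N$ that
$$q\ge\frac1{1+2k\ln N}.\tag{18}$$

If $E(\pi)=F$, then $q=1$. Otherwise, for $e\in E(\pi)\setminus F$, let $q_e$ be the corresponding probability at $\pi/e$. Conditioning on the first draw gives
$$(W-J)\,q=\sum_{e\in E(\pi)\setminus F}w_e\bigl(q_e+(1-q_e)c_eq\bigr)+\sum_{e\in F\text{ admissible}}w_ec_eq.$$
By (17), this rearranges to
$$(W-\lambda)\,q=\sum_{e\in E(\pi)\setminus F}w_e\,q_e(1-c_eq).$$
The weights on the right sum to $W-\lambda$. So some $e$ satisfies $q\ge q_e(1-c_eq)$, that is, $1/q\le1/q_e+c_e$. By (4) and (17),
$$c_e\le\frac{kr_e}N\le\frac{2k(r_e-1)}N\le2k\ln\frac N{N_e}.$$
This proves (18).

By (18), the $\kappa$ core trees all miss $F$ with probability at most $1/(10C_kn^k)$. By Theorem 1(a) and a union bound, the core contains every minimum $k$-cut-set with probability at least $9/10$. So the output is correct with probability at least $4/5$.

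**Running time.** Each node stores its edge–block incidence matrix, the numbers $r_e$, and for each edge the list of blocks it misses.

To build $\pi/e$, copy the $N_e-1$ columns of the blocks that $e$ misses. An edge $e'$ meets the merged block exactly when $r_{e'}$ exceeds the number of copied blocks it meets. So a node with $N$ blocks is created in time $O(mN)$, including the random choice of edge.

Each draw creates one node and uses $O(1)$ queue operations, each costing $O(\log n)=O(m)$. Duplicate outputs are removed with a trie in $O(m)$ time each. The total time is $O(m\kappa B)=O(mn^k\log^2n)$. ∎
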